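\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{lmodern}

\newcommand{\qp}{\mathbb{Q}_p}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\title{An elementary proof of Schur's lemma for admissible $p$-adic representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\footnotesize
We give a short proof of the theorem of Dospinescu and Schraen on endomorphism algebras of irreducible admissible Banach space and locally analytic representations of $p$-adic Lie groups. Beyond the foundational results of Schneider and Teitelbaum, it uses only textbook algebra.
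\end{abstract}

\section{Introduction}

Schneider and Teitelbaum \cite{ST1}, \cite{ST2} attached two abelian categories to a $p$-adic Lie group: its admissible Banach space representations and its admissible locally analytic representations. In either category, the endomorphisms of an irreducible object form a division algebra for formal reasons. It is much less clear that this algebra is finite dimensional, or even that its elements are algebraic. Pa\v{s}k\={u}nas \cite{Pa} treated unitary representations of $\mathrm{GL}_2(\qp)$, under some restrictions, by means of the $p$-adic local Langlands correspondence. The general case is due to Dospinescu and Schraen \cite{DS}. The purpose of this paper is to give an elementary proof of their theorem.

Let $p$ be any prime, $L$ a finite extension of $\qp$ and $G$ a finite dimensional $\qp$-analytic group. The statement is the following.

\begin{theorem}[Dospinescu--Schraen]\label{Schur}
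Let $\Pi$ be an admissible representation of $G$ over $L$, either on a Banach space or locally $\qp$-analytic, and assume that $\Pi$ is topologically irreducible.

1) The continuous $G$-equivariant endomorphisms of $\Pi$ form a division algebra $\End_{L[G]}(\Pi)$ of finite dimension over $L$.

2) We have $\End_{L[G]}(\Pi)=L$ if and only if $\Pi$ is absolutely irreducible, that is, remains topologically irreducible after every finite extension of scalars.

3) For a suitable finite Galois extension $L'/L$, the representation $\Pi\otimes_L L'$ is a finite direct sum of absolutely irreducible admissible representations over $L'$ (Banach or locally analytic, according to the type of $\Pi$).
\end{theorem}

The proof in \cite{DS} has three stages. Endomorphisms are first shown to be algebraic, by the affinoid version of Quillen's lemma due to Ardakov and Wadsley \cite[\S 8]{AW}. Finite dimensionality is then obtained from a Fr\'echet topology on $\End_{L[G]}(\Pi)$, Baire's lemma and Kaplansky's theorem on polynomial identities \cite{Ka}. Parts 2) and 3) require a further study of coadmissible submodules. We use none of this. Part 1) will follow from the purely algebraic statement below, and parts 2) and 3) will be formal consequences of part 1).

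\begin{theorem}\label{field}
Let $O_L$ be the ring of integers of $L$, with uniformizer $\pi$ and residue field $k$. Let $A$ be an $O_L$-algebra such that $A/\pi A$ is a finitely generated commutative $k$-algebra. Let $M$ be a finitely generated $A$-module without $\pi$-torsion, such that $M\neq \pi M$, and put $V=M[1/\pi]$. Then every commutative field $K$ with $L\subset K\subset \End_A(V)$ is a finite extension of $L$.
\end{theorem}

Here is the idea of the proof. We choose a subring $B$ of $K$ which is maximal for the condition that $BM/\pi BM$ does not vanish at a fixed generic point of the support of $M/\pi M$. This $B$ is a valuation ring. The length of $M/\pi M$ at the generic point bounds its ramification and forces its residue field to be finitely generated, while the Nullstellensatz forces this residue field to be algebraic. Thus $B/\pi B$ is finite, and the theorem follows.

The closest earlier argument is that of \cite{AW}. The plan of finding a discrete valuation ring in a field of endomorphisms, by working at generic points of the support, and then applying Quillen's method \cite{Qu}, comes from there. Ardakov and Wadsley construct a finitely generated lattice stable under that ring, using microlocalisation and a Gorenstein hypothesis. Our simplification is that $BM$ is never required to be finitely generated, so that Zorn's lemma is enough to produce $B$. The other ingredients are also borrowed. Lemma \ref{quillen} is a variant of Quillen's argument. Lemma \ref{length} combines the usual comparison of the reductions of two lattices \cite[\S 15.2]{Se} with the estimate behind the Krull--Akizuki theorem. The maximality argument is modelled on Chevalley's construction of valuation rings \cite[\S 10]{Mat}. Finally, the passage from representations to the algebras $\mathcal{D}_r(H,L')$ is the one made in \cite{DS}.

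\subsection{Notations and conventions}

We keep the notation $O_L$, $\pi$, $k$, and normalize the absolute value by $|p|=p^{-1}$. Rings are unital and modules are left modules. Morphisms of representations are continuous, subrepresentations are closed, and irreducible means nonzero and topologically irreducible. The continuous dual of $\Pi$ is written $\Pi'$. If $L'/L$ is finite, a subscript $L'$ denotes $-\otimes_L L'$.

We use three standard facts of algebra.
\begin{itemize}
\item (Nullstellensatz) A simple module over a finitely generated commutative $k$-algebra is finite dimensional over $k$.
\item In a finitely generated field extension of $k$, the elements algebraic over $k$ form a finite extension of $k$.
\item If a division ring $D$ with centre $Z$ has a maximal commutative subfield $K$ which is finite over $Z$, then $\dim_Z D=[K:Z]^2$ \cite[theorem 15.8]{Lam}.
\end{itemize}

\section{Preliminaries}

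This section lists the results of Schneider and Teitelbaum that we need. All of them are also used in \cite{DS}.

\subsection{Admissible representations}\label{adm}

Let $H$ be a compact open subgroup of $G$. Write $L[[H]]=L\otimes_{O_L}O_L[[H]]$, and let $\mathcal{D}(H,L)$ be the algebra of locally analytic distributions on $H$. A continuous representation $\Pi$ of $G$ on an $L$-Banach space is admissible when $\Pi'$ is finitely generated over $L[[H]]$. A locally analytic representation $\Pi$ on a space of compact type is admissible when $\Pi'$ is a coadmissible $\mathcal{D}(H,L)$-module. Neither notion depends on $H$, and both are preserved by finite direct sums and finite extensions of scalars.

In both settings, subrepresentations of admissible representations are admissible, and morphisms between admissible representations are strict with closed image. For Banach spaces this follows from \cite[theorem 3.5]{ST1}, since $L[[H]]$ is noetherian. In the locally analytic case it is \cite[proposition 6.4]{ST2}. In particular, an injective morphism from a nonzero admissible representation to an irreducible admissible one is an isomorphism, and $\End_{L[G]}(\Pi)$ is a division algebra when $\Pi$ is irreducible and admissible.

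\subsection{Distribution algebras}\label{dist}

From now on $H$ is an open uniform pro-$p$ subgroup of $G$, with ordered basis $h_1,\dots,h_d$. Put $b_i=h_i-1$ and $b^\alpha=b_1^{\alpha_1}\cdots b_d^{\alpha_d}$ for $\alpha\in\mathbb{N}^d$. Let $w=1$ if $p$ is odd and $w=2$ if $p=2$. For $r\in(p^{-1},1)\cap p^{\mathbb{Q}}$, the Banach algebra $\mathcal{D}_r(H,L)$ consists of the series $\sum c_\alpha b^\alpha$ with $c_\alpha\in L$ and $|c_\alpha|r^{w|\alpha|}\to 0$. Its norm $\max_\alpha|c_\alpha|r^{w|\alpha|}$ is submultiplicative. By \cite[theorem 4.5]{ST2}, the graded ring of $\mathcal{D}_r(H,L)$ for the norm filtration is a commutative polynomial ring over $\mathrm{gr}\,L$ in the symbols of the $b_i$.

Choose a finite extension $L'/L$ containing an element $c$ with $|c|=r^w$. Let $\pi'$ be a uniformizer of $L'$ and $k'$ its residue field. The norm of $\mathcal{D}_r(H,L')=\mathcal{D}_r(H,L)\otimes_L L'$ takes its values in $|L'|$. So its unit ball $A$ is $\pi'$-adically complete, and $A/\pi'A$ is the degree zero part of the graded ring. Hence
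\begin{equation}\label{poly}
A/\pi' A=k'[u_1,\dots,u_d],\qquad u_i=\text{the class of }b_i/c .
\end{equation}

\begin{proposition}\label{module}
Let $\Pi\neq 0$ be an admissible Banach space or locally analytic representation of $G$. For some $r$, there are a nonzero finitely generated $\mathcal{D}_r(H,L)$-module $W$ and an anti-homomorphism of $L$-algebras $\End_{L[G]}(\Pi)\to\End_{\mathcal{D}_r(H,L)}(W)$.
\end{proposition}

\begin{proof}
A coadmissible module $\mathcal{M}$ is the projective limit of the finitely generated modules $\mathcal{D}_r(H,L)\otimes_{\mathcal{D}(H,L)}\mathcal{M}$, by \cite[corollary 3.1 and theorem 4.10]{ST2}. If $\mathcal{M}\neq0$, one of these is nonzero and we take it for $W$. In the locally analytic case we use $\mathcal{M}=\Pi'$. In the Banach case we use $\mathcal{M}=\mathcal{D}(H,L)\otimes_{L[[H]]}\Pi'$. By \cite[theorem 7.1]{ST2}, this module is coadmissible and is dual to the space of locally analytic vectors of $\Pi$, which is dense in $\Pi$. So it is nonzero. In both cases endomorphisms of $\Pi$ act on $W$ by transposition.
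\end{proof}

\section{Proof of the main theorem}

\subsection{Two lemmas on lattices}

In this subsection and the next, $A$, $M$, $V$ and $K$ are as in theorem \ref{field}, and $\bar A=A/\pi A$. If $B$ is an $O_L$-subalgebra of $K$, then $BM$ denotes the $B$-submodule of $V$ generated by $M$. It is stable under $A$. Since $M$ is finitely generated over $A$, every $x\in K$ satisfies
\begin{equation}\label{bounded}
\pi^j xM\subset M\quad\text{for all large }j.
\end{equation}

\begin{lemma}\label{quillen}
Let $x\in K$ and $N=O_L[x]M$. There is a monic polynomial $Q\in O_L[T]$ such that $Q(x)N\subset\pi N$.
\end{lemma}

\begin{proof}
With $T$ acting as $x$, the quotient $\bar N=N/\pi N$ is a finitely generated module over the noetherian ring $\bar A[T]$. Its $k[T]$-torsion submodule is therefore finitely generated, hence killed by a monic $q\in k[T]$. It suffices to show that $\bar N[1/q]=0$: then $\bar N$ is torsion, and any monic lift $Q$ of $q$ will do.

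Suppose that $\bar N[1/q]\ne0$. As a finitely generated $\bar A[T,1/q]$-module, it has a simple quotient $E$. By the Nullstellensatz, $E$ is killed by an irreducible polynomial $\bar P\in k[T]$, which is prime to $q$ because $q$ is invertible on $E$. Then $\bar P$ is injective on $\bar N$, since its kernel is killed by both $\bar P$ and $q$. It is not surjective on $\bar N$, since it is not surjective on $E$.

Lift $\bar P$ to $P\in O_L[T]$ and let $y=P(x)$. As $y$ is injective on $\bar N\neq0$, it is a nonzero element of the field $K$. Take $v\in y^{-1}N$, and let $j\geq 0$ be minimal with $\pi^jv\in N$. If $j>0$, the class of $\pi^jv$ in $\bar N$ is nonzero and killed by $y$, which is impossible. So $y^{-1}N\subset N$, and $y$ is surjective on $\bar N$. This is a contradiction.
\end{proof}

Fix a prime ideal $\mathfrak{p}$ of $\bar A$ which is minimal in the support of the nonzero module $M/\pi M$. For an $\bar A$-module $Y$, let $\ell(Y)\in\mathbb{N}\cup\{\infty\}$ be the length of $Y_{\mathfrak{p}}$ over $\bar A_{\mathfrak{p}}$. This is additive in short exact sequences. For an $A$-submodule $N$ of $V$, put
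$$\mu(N)=\ell(N/\pi N).$$
By the choice of $\mathfrak{p}$, the number $m=\mu(M)$ is finite and nonzero.

\begin{lemma}\label{length}
Let $N$ and $\widetilde N$ be $A$-submodules of $V$.

1) If $N\subset \widetilde N\subset\pi^{-j}N$ for some $j\geq 0$, then $\mu(N)=\mu(\widetilde N)$.

2) If $M\subset N$, then $\mu(N)\leq m$.
\end{lemma}

\begin{proof}
1) By inserting the modules $\widetilde N\cap\pi^{-i}N$, we may assume that $j=1$. Then $\pi N\subset\pi \widetilde N\subset N\subset \widetilde N$ and $\pi\widetilde N/\pi N\simeq \widetilde N/N$. So both numbers equal $\ell(\widetilde N/N)+\ell(N/\pi \widetilde N)$.

2) The modules $N_i=N\cap\pi^{-i}M$ satisfy $\mu(N_i)=m$ by 1), and $N/\pi N$ is the increasing union of the images of the $N_i/\pi N_i$.
\end{proof}

\subsection{Finiteness of fields of endomorphisms}

Call an $O_L$-subalgebra $B$ of $K$ \emph{good} if $\mu(BM)>0$. Let $v_1,\dots,v_t$ generate $M$ over $A$, and let $S$ be the multiplicative set of elements of $A$ whose image in $\bar A$ lies outside $\mathfrak{p}$. The $v_i$ generate $BM/\pi BM$ over the commutative ring $\bar A\otimes_{O_L}B$. The following conditions are therefore equivalent:
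\begin{itemize}
\item[(a)] $B$ is not good;
\item[(b)] some $s\in S$ satisfies $sv_i\in\pi BM$ for $i=1,\dots,t$;
\item[(c)] some $s\in S$ kills $BM/\pi BM$.
\end{itemize}

\begin{proof}[Proof of theorem \ref{field}]
The algebra $O_L$ is good. Condition (b) involves only finitely many elements of $B$, so the union of a chain of good subalgebras is good. By Zorn's lemma there is a maximal good subalgebra $B$. Put
$$N=BM,\qquad X=(N/\pi N)_{\mathfrak{p}}.$$
Then $B$ acts on $X$, and $X$ is a nonzero $\bar A_{\mathfrak{p}}$-module of length at most $m$, by lemma \ref{length}. In particular $N\neq\pi N$, so $\pi$ is not a unit of $B$. If $x\in K$, then (\ref{bounded}) gives $B[\pi^jx]M=N$ for large $j$, so $\pi^jx\in B$ by maximality. Thus $K=B[1/\pi]$.

\medskip
\textbf{Step 1.} \emph{$B$ is a valuation ring of $K$.} Suppose that $x\in K^\times$ and that neither $x$ nor $x^{-1}$ lies in $B$. Then neither $B[x]$ nor $B[x^{-1}]$ is good. Taking the product of the two elements given by (c), we find $s\in S$ and $n\geq0$ such that, for all $i$,
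$$sv_i\in\pi\sum_{a=0}^{n}x^aN\qquad\text{and}\qquad sv_i\in\pi\sum_{a=0}^{n}x^{-a}N.$$
Let $\widetilde N=\sum_{a=-n}^{n}x^aN$. Multiply the first relation by $x^a$ for $-n\leq a\leq0$, and the second by $x^a$ for $0\leq a\leq n$. We get $sx^av_i\in\pi\widetilde N$ whenever $|a|\leq n$. These elements $x^av_i$ generate $\widetilde N/\pi\widetilde N$ over $\bar A\otimes_{O_L}B$, so $\mu(\widetilde N)=0$. But (\ref{bounded}) gives $N\subset\widetilde N\subset\pi^{-j}N$ for some $j$, so $\mu(\widetilde N)=\mu(N)>0$ by lemma \ref{length}. This is absurd.

We write $\mathfrak{n}$ for the maximal ideal of $B$ and $\kappa=B/\mathfrak{n}$.

\medskip
\textbf{Step 2.} \emph{The $B$-module $B/\pi B$ has length at most $m$.} Let $b\in\mathfrak{n}$ be nonzero. Since $B[1/b]$ is not good, there are $s\in S$ and $n\geq 0$ with $sv_i\in\pi b^{-n}N$ for all $i$. Then $sb^n$ kills $N/\pi N$, so $b^nX=0$. Hence $X/bX\neq0$.

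Now let $B=I_0\supsetneq I_1\supsetneq\dots\supsetneq I_e=\pi B$ be a chain of ideals. Put $a_0=1$ and $a_e=\pi$, and choose $a_i\in I_i\setminus I_{i+1}$ for $0<i<e$. As $a_{i-1}\notin a_iB$, step 1 shows that $c_i=a_i/a_{i-1}$ lies in $\mathfrak{n}$. The successive quotients of the chain
$$N=a_0N\supset a_1N\supset\dots\supset a_eN=\pi N$$
are isomorphic to the modules $N/c_iN$, whose localizations $X/c_iX$ are nonzero. Therefore $e\leq\mu(N)\leq m$.

\medskip
\textbf{Step 3.} \emph{The field $\kappa$ is finite over $k$.} Let $x\in B$ and let $Q$ be given by lemma \ref{quillen}. Then $Q(x)M\subset\pi N$, so $Q(x)N\subset\pi N\neq N$ and $Q(x)\in\mathfrak{n}$. Thus $\kappa$ is algebraic over $k$.

By step 2 we have $\mathfrak{n}^m\subset\pi B$, so $X/\mathfrak{n}X\neq0$. By Nakayama's lemma, $Y=X/(\mathfrak{n}X+\mathfrak{p}X)$ is a nonzero finite dimensional vector space over the residue field $F$ of $\bar A_{\mathfrak{p}}$. The image of $F\otimes_k\kappa$ in $\End_F(Y)$ is a nonzero finite dimensional commutative $F$-algebra. Its quotient by a maximal ideal is a finite extension of $F$ into which $\kappa$ embeds. This extension is a finitely generated field over $k$, because $F$ is. Since $\kappa$ is algebraic over $k$, it is finite over $k$.

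\medskip
\textbf{Step 4.} \emph{Conclusion.} By steps 2 and 3, $B/\pi B$ is finite dimensional over $k$. The intersection $\bigcap_n\pi^nB$ is an ideal of the field $B[1/\pi]=K$ and does not contain $1$, so it is zero. Since $O_L$ is complete, successive approximation shows that lifts of a $k$-basis of $B/\pi B$ generate $B$ over $O_L$. They span $K$ over $L$.
\end{proof}

\begin{remark}
1) Let $\mathcal{A}$ be a Banach $L$-algebra whose unit ball reduces modulo $\pi$ to a polynomial ring over $k$. Let $f$ be an endomorphism of a nonzero finitely generated $\mathcal{A}$-module, such that all nonzero elements of $L[f]$ are invertible. Theorem \ref{field}, applied to the fraction field of $L[f]$, shows that $f$ is algebraic over $L$. An elementary proof of this statement was asked for in section 3.1 of the arXiv version of \cite{DS}.

2) The proof of theorem \ref{field} applies without change to any complete discretely valued field $L$.
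\end{remark}

\subsection{Finiteness of $\End_{L[G]}(\Pi)$}

For the rest of the paper, $\Pi$ is as in theorem \ref{Schur} and $D=\End_{L[G]}(\Pi)$. We saw in \ref{adm} that $D$ is a division algebra.

\begin{proof}[Proof of theorem \ref{Schur}, part 1)]
Let $K$ be a maximal commutative subfield of $D$. It contains the centre of $D$, and hence $L$. By the result on maximal subfields recalled in the introduction, it is enough to prove that $K$ is finite over $L$.

Take $r$ and $W$ as in proposition \ref{module}, and then $L'$, $\pi'$ and $A$ as in \ref{dist}. The algebra $K\otimes_LL'$ is a finite product of fields, and it acts on the nonzero finitely generated $A[1/\pi']$-module $W_{L'}$. One of its factors $K'$ therefore cuts out a nonzero direct summand $V$ of $W_{L'}$, and $L'\subset K'\subset\End_A(V)$. Let $M$ be the $A$-span of a finite set of generators of the $A[1/\pi']$-module $V$. As $A$ is $\pi'$-adically complete, $\pi'$ lies in its Jacobson radical, so $M\neq\pi'M$ by Nakayama's lemma. In view of (\ref{poly}), theorem \ref{field} applies over $L'$ and shows that $K'$ is finite over $L'$. Since $K$ embeds in $K'$, we are done.
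\end{proof}

\subsection{Extension of scalars}

Let $L'/L$ be an extension of finite degree $n$. A basis of $L'$ identifies $\Pi_{L'}$ with $\Pi^n$ as a representation over $L$. An $L'[G]$-endomorphism of $\Pi_{L'}$ amounts to an $L[G]$-morphism $\Pi\to\Pi_{L'}$, so
$$\End_{L'[G]}(\Pi_{L'})=D_{L'}.$$

\begin{lemma}\label{idem}
Let $\varepsilon\in D_{L'}$ be an idempotent such that $\varepsilon D_{L'}$ is a minimal right ideal. Then $\varepsilon\Pi_{L'}$ is an irreducible admissible representation over $L'$, with endomorphism algebra $\varepsilon D_{L'}\varepsilon$.
\end{lemma}

\begin{proof}
As $\varepsilon$ is a nonzero continuous projector, only irreducibility needs proof. Let $U$ be a nonzero $L'$-subrepresentation of $\varepsilon\Pi_{L'}\subset\Pi^n$. Choose $J\subset\{1,\dots,n\}$ minimal such that $U\cap\Pi^J\neq0$, and let $j\in J$. By minimality the $j$-th projection $U\cap\Pi^J\to\Pi$ is injective, so it is an isomorphism by \ref{adm}. Its inverse extends $L'$-linearly to a nonzero $f\in D_{L'}$ with image in $U$. We have $f=\varepsilon f$, hence $fD_{L'}=\varepsilon D_{L'}$. So $\varepsilon=fg$ for some $g\in D_{L'}$, and $\varepsilon\Pi_{L'}\subset U$.
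\end{proof}

\begin{proof}[Proof of theorem \ref{Schur}, parts 2) and 3)]
If $D=L$, then lemma \ref{idem} with $\varepsilon=1$ shows that $\Pi_{L'}$ is irreducible for every finite extension $L'/L$.

In general, $D$ is a finite dimensional division algebra in characteristic zero, by part 1). So we can choose a finite Galois extension $L'/L$ for which $D_{L'}$ is a product of matrix algebras over $L'$. If $\Pi$ is absolutely irreducible, this product is a division algebra. It is then equal to $L'$, and $D=L$. This proves 2).

For 3), keep this $L'$ and let $\varepsilon_1,\dots,\varepsilon_s$ be the diagonal matrix units of $D_{L'}$. Then
$$\Pi_{L'}=\varepsilon_1\Pi_{L'}\oplus\dots\oplus\varepsilon_s\Pi_{L'}.$$
By lemma \ref{idem}, each summand is admissible and irreducible, with endomorphism algebra $\varepsilon_iD_{L'}\varepsilon_i=L'$. It is absolutely irreducible by part 2), applied over $L'$.
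\end{proof}

\end{document}
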